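\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\alabel{\upshape({\itshape\alph*\,})}
\def\rmlabel{\upshape({\itshape\roman*\,})}
\let\eps=\varepsilon
\let\phi=\varphi
\let\emptyset=\varnothing
\newcommand{\ccA}{\mathscr A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\piA}{\pi_{\ccA}}

\begin{document}

\title[Vanishing Tur\'an density for arbitrary antichains]
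{Hypergraphs with vanishing Tur\'an density for arbitrary notions of uniform density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher, R\"odl, and Schacht [J.~London Math.\ Soc.\ \textbf{97} (2018), 77--97]
described the $3$-uniform hypergraphs that appear in every large hypergraph which is
uniformly dense with respect to vertex sets. They also raised the corresponding problem
for $k$-uniform hypergraphs and the Tur\'an density $\piA$ attached to an arbitrary
antichain $\ccA$ of subsets of $[k]$. We solve this problem for all $k$ and all $\ccA$.
We also determine, for every antichain, the infimum of the positive values of $\piA$.
It is zero unless $\ccA$ is symmetric or consists of a single one-element set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix $k\ge3$, and hypergraphs are $k$-uniform. For a set $V$ we write $V^{(j)}$ for the
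family of its $j$-element subsets and $V^{(<k)}$ for the family of its nonempty subsets
with fewer than $k$ elements. The \emph{faces} of a hypergraph are the nonempty proper
subsets of its edges. If $y=\{y_1<\dots<y_f\}$ is linearly ordered and $S\subseteq[f]$,
then $y_S=\{y_i\colon i\in S\}$.

By a theorem of Erd\H os~\cite{Er64}, the Tur\'an density $\pi(F)$ of a hypergraph $F$
vanishes exactly when $F$ is $k$-partite. Erd\H os and S\'os~\cite{ErSo} proposed to study
Tur\'an's problem for host hypergraphs whose edges are evenly spread. The following general
framework for such questions is due to Reiher, R\"odl, and Schacht~\cite{RRS-Mantel}.

\begin{dfn}\label{dfn:dense}
Let $\ccA$ be a nonempty antichain of subsets of $[k]$. A hypergraph $H=(V,E)$ is
\emph{$(d,\eta,\ccA)$-dense} if for all sets $G_A\subseteq V^A$, $A\in\ccA$, the set
\[
 \cK=\bigl\{v\in V^{[k]}\colon v|_A\in G_A\text{ for all }A\in\ccA\bigr\}
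\]
contains at least $d|\cK|-\eta|V|^k$ tuples whose entries form an edge of $H$.
We let $\piA(F)$ be the supremum of all $d\in[0,1]$ such that for every $\eta>0$ there are
arbitrarily large $F$-free $(d,\eta,\ccA)$-dense hypergraphs.
\end{dfn}

The antichain $\{\emptyset\}$ gives back $\pi(F)$. The \emph{symmetric} antichains
$[k]^{(j)}$ give the densities called $\pi_j(F)$ in~\cite{RRS-Mantel,RRS}, and $\{[\ell]\}$
expresses a minimum $\ell$-degree condition that may fail for a few $\ell$-sets.
For $\ccA=[k]^{(k-1)}$ and $\ccA=\{[k]\}$ the function $\piA$ is identically zero
(see~\cite{RRS-Mantel}), and \emph{these two antichains are excluded throughout}.

\subsection{Hypergraphs with vanishing density}
The main theorem of~\cite{RRS} concerns $k=3$ and $\ccA=[3]^{(1)}$. It says that $\piA(F)=0$
if and only if $V(F)$ can be ordered so that every pair takes the same two places in all edges
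containing it. In Section~6.1 of that article the result is extended to $[k]^{(k-2)}$,
an answer for the other symmetric antichains is predicted, and the case of an arbitrary
antichain is left as an open problem.

Several instances have been settled since. For $k=3$, Lamaison~\cite{La24} treated
$\{1,23\}$, and Lin, Ma, and Zhou~\cite{LMZ} treated $\{12,13\}$. The $3$-uniform hypergraphs
of codegree Tur\'an density zero were characterised by the work of Ding, Lamaison, Liu, Wang,
and Yang~\cite{DLLWY} together with that of King, Piga, Sales, and Sch\"ulke~\cite{KPSS26} and of
Yang, Fang, and Chen~\cite{YFC}. Lin and Zhou~\cite{LZ} then dealt with minimum $\ell$-degree
conditions in all uniformities (see also~\cite{DHJLL}). The remaining symmetric antichains
are the subject of a recent preprint of Li and Liu~\cite{LL}, and no novelty is claimed for
the symmetric case of Theorem~\ref{thm:zero} below. For $k\ge4$ we know of no earlier
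characterisation for an asymmetric antichain with more than one member.

We give one criterion for all antichains. Call the members of $\cQ=[k]^{(<k)}$
\emph{positions}. A \emph{pattern} is a map from $\cQ$ to a set of colours, and a
\emph{palette} is a finite set of patterns. A hypergraph $F$ is \emph{$\cP$-colourable}
if there are a linear order of $V(F)$ and a colouring $\phi$ of the faces of $F$ such that
for every edge $e$ the pattern $S\mapsto\phi(e_S)$ belongs to the palette $\cP$.
For a permutation $\sigma$ of $[k]$ put
\[
 \cU_\sigma=\bigl\{S\in\cQ\colon S\not\subseteq\sigma(A)\text{ for all }A\in\ccA\bigr\}.
\]
These families are called the \emph{caps} of $\ccA$. Every cap $\cU$ is nonempty and closed
under taking supersets within $\cQ$. We write $\bU=\cQ\setminus\cU$.

\begin{dfn}\label{dfn:deg}
A palette is \emph{$\ccA$-degenerate} if there are an enumeration $p_1,\dots,p_t$ of its
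patterns and caps $\cU_1,\dots,\cU_t$ such that for all $s\in[t]$ and $S\in\cU_s$ the colour
$p_s(S)$ occurs neither in $p_1,\dots,p_{s-1}$ nor at another position of $p_s$.
We then say that this colour is \emph{new} for $p_s$ at the position $S$.
\end{dfn}

Observe that a colour is new for at most one pattern and at only one position.
Our main result is the following.

\begin{thm}\label{thm:zero}
For every antichain $\ccA$ and every hypergraph $F$ the following are equivalent.
\begin{enumerate}[label=\alabel]
\item\label{zero:a} $\piA(F)=0$.
\item\label{zero:b} $F$ is $\cP$-colourable for some $\ccA$-degenerate palette $\cP$.
\end{enumerate}
\end{thm}

For $k=3$ the caps of $[3]^{(1)}$, $\{1,23\}$, and $\{12,13\}$ consist of three pairs, two
pairs, and one pair, respectively. In these cases~\ref{zero:b} becomes the condition
of~\cite{RRS}, the min-layeredness of~\cite{La24}, and the max-layeredness
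of~\cite{La24,LMZ}. The only cap of $[k]^{(j)}$ consists of all positions of size
greater than $j$, which leads to the following consequence.

\begin{cor}\label{cor:sym}
For $\ccA=[k]^{(j)}$ we have $\piA(F)=0$ if and only if $V(F)$ has a linear order in which
every face of size $j+1$ has the same position in all edges containing it.
\end{cor}

\begin{proof}
In a degenerate palette every colour at a position of size $j+1$ is new, so it occurs at no
other position. Conversely, an order as described also fixes the positions of the larger
faces. Colour every face of size greater than $j$ by its position and all other faces with
one further colour. Then all edges have the same pattern, and it forms a degenerate palette.
\end{proof}

\subsection{The smallest positive density}
For $k=3$ it was deduced in~\cite{RRS} that $\pi_1$ takes no value in $(0,\frac1{27})$.
Our second result identifies the antichains for which such a jump occurs and gives its size.

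\begin{thm}\label{thm:jump}
Let $\delta(\ccA)$ be the infimum of the positive values of $\piA$.
\begin{enumerate}[label=\alabel]
\item\label{jump:a} If $\ccA=\{\emptyset\}$ or $\ccA=\{\{i\}\}$, then $\delta(\ccA)=k!/k^k$.
\item\label{jump:b} If $\ccA=[k]^{(j)}$ with $1\le j\le k-2$, then $\delta(\ccA)=r^{-r}$, where
$r=\binom k{j+1}$.
\item\label{jump:c} For every other antichain $\delta(\ccA)=0$.
\end{enumerate}
In the first two cases the infimum is attained.
\end{thm}

Part~\ref{jump:a} follows at once from known results. Part~\ref{jump:b} is due to Garbe,
Kr\'al', and Lamaison~\cite{GKL} for $k=3$ and to Lin, Wang, and Zhou~\cite{LWZ} for $j=k-2$.
For $j=1$, Lamaison~\cite{La25} constructed hypergraphs of this density; see also~\cite{LL}
for intermediate $j$. The main point is part~\ref{jump:c}. It was known for the two
antichains $\{1,23\}$ and $\{12,13\}$ with $k=3$ by~\cite{LMZ}, and for minimum degree
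conditions by work of Piga and Sch\"ulke~\cite{PS} and of Ai, Ding, Liu, and Yang~\cite{ADLY}.

\subsection*{Organisation}
Section~\ref{sec:tools} collects what we need about hypergraph limits and about ordered
coloured sets, which we call frames. In Section~\ref{sec:reduce} we reduce
Theorem~\ref{thm:zero} to two lemmas, one for each implication, and these are proved in
Section~\ref{sec:proof}. Theorem~\ref{thm:jump} is proved in Section~\ref{sec:jump}, and
Section~\ref{sec:conc} contains some concluding remarks.

\section{Hypergraph limits and frames}\label{sec:tools}

\subsection{Hypergraph limits}
Lebesgue measure on any cube is denoted by $\lambda$. We use the limit theory of Elek and
Szegedy~\cite{ES}. Let $H_n=(V_n,E_n)$ be hypergraphs with $|V_n|\to\infty$, and let
$\mathbf V$ be the ultraproduct of the sets $V_n$ along a nonprincipal ultrafilter $\omega$.
Each power $\mathbf V^S$ carries the Loeb measure. This measure assigns to an ultraproduct of
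sets the $\omega$-limit of their densities, and every measurable set differs from such an
ultraproduct by a null set. Let $\mathbf E\subseteq\mathbf V^{[k]}$ be the ultraproduct of the
sets of ordered edges. The next statement combines the Euclidean correspondence theorem
of~\cite{ES} with the formula for homomorphism densities proved there.

\begin{thm}[Elek and Szegedy]\label{thm:ES}
There are a measure preserving map $\Phi=(\Phi_S)$ from $\mathbf V^{[k]}$ to
$[0,1]^{\cQ\cup\{[k]\}}$ and a Borel subset $\widetilde W$ of this cube, invariant under
permutations of $[k]$, such that the following holds.
\begin{enumerate}[label=\rmlabel]
\item\label{ES:1} Each $\Phi_S$ is a measurable function of the coordinates in $S$.
\item\label{ES:2} The sets $\Phi^{-1}(\widetilde W)$ and $\mathbf E$ differ by a null set.
\item\label{ES:3} For every hypergraph $F$, the $\omega$-limit of
$\hom(F,H_n)/|V_n|^{|V(F)|}$ is the probability that
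$(x_{e_S})_{\emptyset\ne S\subseteq[k]}\in\widetilde W$ for all $e\in E(F)$, where the $x_I$,
$I\subseteq V(F)$, are independent and uniform in $[0,1]$.
\end{enumerate}
\end{thm}

For a finite ordered set $V$ put $\Omega(V)=[0,1]^{V^{(<k)}}$. For $x\in\Omega(V)$ and
$e\in V^{(k)}$ write $x[e]=(x_{e_S})_{S\in\cQ}$. Let $W\subseteq[0,1]^{\cQ}$ be a Borel set
that is invariant under permutations of $[k]$. We say that $F$ \emph{occurs} in $W$ if
\[
 \lambda\bigl(\{x\in\Omega(V(F))\colon x[e]\in W\text{ for all }e\in E(F)\}\bigr)>0\,.
\]
This does not depend on the order of $V(F)$. We call $W$ \emph{$d$-dense} if for every cap
$\cU$ and almost every $z\in[0,1]^{\bU}$ the fibre $\{y\in[0,1]^{\cU}\colon(z,y)\in W\}$ has
measure at least $d$.

\begin{cor}\label{cor:limit}
If $\piA(F)>d>0$, then there is a $d$-dense set $W$ in which $F$ does not occur.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:ES} to $F$-free $(d,1/n,\ccA)$-dense hypergraphs $H_n$. Let $W$ be the
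set of points in $[0,1]^{\cQ}$ over which the fibre of $\widetilde W$ has positive measure.
No homomorphism from $F$ to $H_n$ is injective, so the limit in~\ref{ES:3} is zero.
Hence $F$ does not occur in $W$.

By symmetry it suffices to check the density condition for $\cU=\cU_{\mathrm{id}}$.
Let $B$ be a box in which only the coordinates from $\bU$ are restricted. By~\ref{ES:1} there
are measurable sets $\mathbf G_A\subseteq\mathbf V^A$ with
$\Phi^{-1}(B)=\{v\colon v|_A\in\mathbf G_A\text{ for all }A\in\ccA\}$. Up to null sets these
are ultraproducts, so Definition~\ref{dfn:dense} and~\ref{ES:2} give
$\lambda(\widetilde W\cap B)\ge d\lambda(B)$. By Lebesgue's differentiation theorem almost all
fibres of $\widetilde W$ over $[0,1]^{\bU}$ have measure at least $d$. Since $\widetilde W$ is
contained in $W\times[0,1]$ up to a null set, the same holds for $W$.
\end{proof}

\subsection{Frames}
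Let $C$ be a set of $q$ colours. A \emph{frame} is a finite linearly ordered set $G$ with a
colouring $\phi\colon G^{(<k)}\to C$. Subsets of frames are frames, and a \emph{copy} of $K$ in
$G$ is a subset isomorphic to $K$, where isomorphisms preserve the order and the colours.
A set $e\in G^{(k)}$ is a \emph{$p$-edge} if $\phi(e_S)=p(S)$ for all $S\in\cQ$.
We need the Ramsey theorem of Ne\v set\v ril and R\"odl~\cite{NR} and of Abramson and
Harrington~\cite{AH}. The form below is obtained by applying it once for every $K_i$.

\begin{thm}\label{thm:NR}
For all frames $G,K_1,\dots,K_t$ and every integer $s$ there is a frame $G^*$ with the
following property. If for each $i$ the copies of $K_i$ in $G^*$ are partitioned into $s$
classes, then there is a copy of $G$ in $G^*$ within which, for each $i$, all copies of $K_i$
lie in the same class.
\end{thm}

We also use a standard property of random frames. Let $\cD$ be a nonempty family of subsets
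of $[f]$ that is closed under taking subsets. A \emph{$\cD$-cylinder} is a set of the form
\[
 \bigl\{y\in[n]^{(f)}\colon y_T\in Y_T\text{ for all }T\in\cD\bigr\},
 \qquad\text{where }Y_T\subseteq[n]^{(|T|)}.
\]

\begin{lemma}\label{lem:random}
Given $f$ and $\gamma>0$, a uniformly random colouring $\phi\colon[n]^{(<k)}\to C$ has the
following property with probability tending to $1$ as $n\to\infty$. For every $\cD$ as above,
every $\cD$-cylinder $Y$, and every map $c$ from $\cN=[f]^{(<k)}\setminus\cD$ to $C$, the number
of $y\in Y$ with $\phi(y_S)=c(S)$ for all $S\in\cN$ is $q^{-|\cN|}|Y|\pm\gamma n^f$.
\end{lemma}

\begin{proof}
Call $Z\subseteq[n]^{(\ell)}$ \emph{simple} if $\ell=1$ and $Z$ is an interval, or if
$2\le\ell<k$ and $Z$ is a cylinder for the family of proper subsets of $[\ell]$. There are
$O(n^2)$ simple sets for $\ell=1$ and $2^{O(n^{\ell-1})}$ for $\ell\ge2$. By Hoeffding's
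inequality, with probability tending to $1$ every simple $Z\subseteq[n]^{(\ell)}$ has
$|Z|/q\pm2^{-f}\gamma n^\ell$ members of each colour.

List the members $S_1,S_2,\dots$ of $\cN$ by nondecreasing size. Let $Y_i$ consist of those
$y\in Y$ that have the required colours at $S_1,\dots,S_i$, so that $Y_0=Y$. No member of
$\cD\cup\{S_1,\dots,S_{i-1}\}$ contains $S_i$. Hence, if the elements $y_h$ with $h\notin S_i$
are fixed, the sets $y_{S_i}$ completing them to a member of $Y_{i-1}$ form a simple set.
Therefore $|Y_i|=|Y_{i-1}|/q\pm2^{-f}\gamma n^f$, and the lemma follows.
\end{proof}

For a palette $\cP$ with colour set $C$, let $d_{\ccA}(\cP)$ be the largest $d$ such that, for
every cap $\cU$ and every $a\colon\bU\to C$, at least $d\,q^{|\cU|}$ patterns of $\cP$
extend~$a$. The next statement is a version of the palette construction going back to
R\"odl~\cite{Ro86}.

\begin{cor}\label{cor:lower}
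If $F$ is not $\cP$-colourable, then $\piA(F)\ge d_{\ccA}(\cP)$.
\end{cor}

\begin{proof}
Take a frame on $[n]$ as in Lemma~\ref{lem:random} with $f=k$, and let $H$ consist of all
$p$-edges with $p\in\cP$. Then $H$ is $F$-free. Let $\cK$ be as in
Definition~\ref{dfn:dense}. Apart from $O(n^{k-1})$ exceptions, each tuple can be written
uniquely as $(y_{\sigma(1)},\dots,y_{\sigma(k)})$ with $y\in[n]^{(k)}$ and a permutation
$\sigma$. Fix $\sigma$ and $a\colon\bU_\sigma\to C$. Let $Y$ be the set of all $y$ for which
this tuple lies in $\cK$ and $\phi(y_T)=a(T)$ for all $T\in\bU_\sigma$. This is a cylinder for
$\bU_\sigma\cup\{\emptyset\}$, so it contains at least $d_{\ccA}(\cP)|Y|-q^{2^k}\gamma n^k$
edges of $H$. Summing over $\sigma$ and $a$, we see that $H$ is
$(d_{\ccA}(\cP),\eta,\ccA)$-dense if $\gamma$ is small and $n$ is large in terms of $\eta$.
\end{proof}

\section{Moving to palettes and frames}\label{sec:reduce}

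The first of our two lemmas provides palettes of positive density all of whose small parts
are degenerate up to an identification of colours.

\begin{lemma}\label{lem:local}
For every $N\ge1$ there is a palette $\cP_N$ with $d_{\ccA}(\cP_N)>0$ and the following
property. If $\cR\subseteq\cP_N$ uses at most $N$ colours, then there is a map $h$ on these
colours such that the palette $\{h\circ p\colon p\in\cR\}$ is $\ccA$-degenerate.
\end{lemma}

The second lemma takes over the role that the selection of vertices in reduced hypergraphs
plays in~\cite{RRS}. Let $\cU$ be a cap, let $d>0$, and let $p$ be a pattern in which each
colour $p(S)$ with $S\in\cU$ occurs only once. A \emph{system} on a frame $G$ assigns to every
$p$-edge $e$ a Borel set $B_e\subseteq\Omega(G)$ of measure at least $d$ that depends only on
the coordinates $e_S$ with $S\in\cU$. For a set $L$ of $p$-edges we write
$B(L)=\bigcap_{e\in L}B_e$.

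\begin{lemma}\label{lem:select}
For $\cU$, $d$, $p$ as above and every frame $G$ there is a frame $G^*$ with the following
property. For every system on $G^*$ there is a copy of $G$ in $G^*$ whose set $L$ of
$p$-edges satisfies $\lambda(B(L))>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zero} assuming Lemmas~\ref{lem:local}
and~\ref{lem:select}]
We may suppose that $F$ has an edge. Let $\piA(F)=0$ and let $N$ be the number of faces of $F$.
By Corollary~\ref{cor:lower} the hypergraph $F$ is $\cP_N$-colourable. The patterns of its
edges use at most $N$ colours, so Lemma~\ref{lem:local} yields~\ref{zero:b}.

Conversely, let $F$ be colourable by a degenerate palette with patterns $p_1,\dots,p_t$ and caps
$\cU_1,\dots,\cU_t$. By Corollary~\ref{cor:limit} it suffices to show that $F$ occurs in every
$d$-dense set $W$ with $d>0$. For a frame $G$ over the colours of the palette and
$0\le s\le t$ put
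\[
 X_s(G)=\bigl\{x\in\Omega(G)\colon x[e]\in W\text{ for every $p_i$-edge $e$ with }i\le s\bigr\}.
\]
We prove by induction on $s$ that $\lambda(X_s(G))>0$ for \emph{every} frame $G$. The case
$s=t$ completes the proof, because the colouring of $F$ extends to a frame on $V(F)$.

For $s=0$ there is nothing to show. Given $s\ge1$ and $G$, let $G^*$ be provided by
Lemma~\ref{lem:select} for $\cU_s$, $d$, and $p_s$. Write the points of $\Omega(G^*)$ as
$(z,y)$, where $y$ collects the coordinates of the sets whose colour is new for $p_s$.
By Definition~\ref{dfn:deg}, membership in $X_{s-1}(G^*)$ depends on $z$ alone. Moreover, for a
$p_s$-edge $e$ the coordinate $e_S$ belongs to $y$ if and only if $S\in\cU_s$. Since $W$ is
$d$-dense, for almost every $z$ the sets
\[
 B_e(z)=\{y\colon (z,y)[e]\in W\},
\]
regarded as subsets of $\Omega(G^*)$ that do not depend on the other coordinates, form a system.
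For each such $z$ there is a copy of $G$ for whose $p_s$-edges these sets have an intersection
of positive measure. We have $\lambda(X_{s-1}(G^*))>0$ by induction, and there are only
finitely many copies of $G$. So one copy $G'$ serves for a positive measure of those $z$ that
satisfy the conditions of $X_{s-1}(G^*)$. By Fubini's theorem $\lambda(X_s(G'))>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:zero}}\label{sec:proof}

\subsection{Locally degenerate palettes}
In the palette $\cP_N$ the colours on a cap will be functions of the other colours. Each
colour remembers how it was produced during the last $N$ steps, and it carries counters that
exclude short cyclic dependencies. Colours with a bounded memory, together with a depth at
which this memory stabilises, were used in~\cite{YFC,LZ}, and palettes defined by functions
appear in~\cite{LMZ}. The lemma is also close to Hobby's theorem~\cite{Ho} that terms which
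cannot be unified are separated in some finite algebra.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
An \emph{algebra} is a finite nonempty set $C$ with an operation
$\omega_{\cU,S}\colon C^{\bU}\to C$ for every cap $\cU$ and every $S\in\cU$. A pattern
$p\colon\cQ\to C$ has \emph{type} $\cU$ if $p(S)=\omega_{\cU,S}(p|_{\bU})$ for all $S\in\cU$.
We construct algebras $C_0,\dots,C_N$.

The elements of $C_0$ are the maps from the set of nonempty words of length at most $N$ over
the alphabet $\cQ$ to $\mathbb Z/(N+1)\mathbb Z$. For $a\in C_0^{\bU}$ we set
\begin{equation}\label{eq:count}
 \omega^0_{\cU,S}(a)(T_1T_2\dots T_\ell)=
 \begin{cases}
 a(T_1)(T_2\dots T_\ell T_1)+1&\text{if }T_1\in\bU,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
Given $C_i$, let $C_{i+1}$ be the set of all triples $(\cU,S,a)$, where $\cU$ is a cap,
$S\in\cU$, and $a\in C_i^{\bU}$. Define $\rho_i\colon C_{i+1}\to C_i$ and the operations of
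$C_{i+1}$ by
\begin{equation}\label{eq:memory}
 \rho_i(\cU,S,a)=\omega^i_{\cU,S}(a)
 \qquad\text{and}\qquad
 \omega^{i+1}_{\cU,S}(b)=(\cU,S,\rho_i\circ b)\,.
\end{equation}
Then $\rho_i$ commutes with the operations, so it preserves the types of patterns.

Let $\cP_N$ consist of all patterns over $C_N$ that have a type. Clearly
$d_{\ccA}(\cP_N)\ge|C_N|^{-2^k}$. Consider a nonempty $\cR\subseteq\cP_N$ whose set $D$ of
colours has size at most $N$. Let $h_i\colon C_N\to C_i$ be the composition of the maps
$\rho_{N-1},\dots,\rho_i$, with $h_N$ the identity. Since
\[
 1\le|h_0(D)|\le\dots\le|h_N(D)|\le N,
\]
there is an $i<N$ such that $\rho_i$ is injective on $h_{i+1}(D)$. We show that
$\cR'=\{h_{i+1}\circ p\colon p\in\cR\}$ is degenerate.

Fix a type $\cU_p$ for every $p\in\cR'$. Call the colours of $p$ at the positions in $\cU_p$
its \emph{outputs} and those at the other positions its \emph{inputs}. Suppose that
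$p(S)=p'(S')$ with $S\in\cU_p$ and $S'\in\cU_{p'}$. By~\eqref{eq:memory} we have
$\cU_p=\cU_{p'}$ and $S=S'$, and corresponding inputs of $p$ and $p'$ have the same image under
$\rho_i$. By the choice of $i$ the inputs agree, whence $p=p'$. Thus every colour is an output
at most once.

Draw an arc from each output of a pattern in $\cR'$ to each of its inputs. Assume that there is
a directed cycle $b_1,\dots,b_\ell$, where $1\le\ell\le N$ and indices are read modulo $\ell$.
So some pattern has the output $b_t$ and the input $b_{t+1}$, the latter at a position $T_t$.
Let $\bar b_t$ be the image of $b_t$ in $C_0$, and let $w_t$ be the word
$T_tT_{t+1}\dots T_{t+\ell-1}$. By~\eqref{eq:count} we have
$\bar b_t(w_t)=\bar b_{t+1}(w_{t+1})+1$ for all $t$. Summing over $t$ gives
$\ell\equiv0\pmod{N+1}$, which is false.

Hence the digraph is acyclic. All outputs of one pattern have the same out-neighbours. List the
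patterns by nondecreasing length of a longest directed path starting at their outputs.
If an output of $p$ is an input of $p'$, then $p'$ comes strictly after $p$. So this enumeration
and the caps $\cU_p$ satisfy Definition~\ref{dfn:deg}.
\end{proof}

\subsection{The selection lemma}
We outline the argument first. By Theorem~\ref{thm:NR} we may assume that the measure of
$B(L)$ depends, in the limit, only on the isomorphism type of the frame spanned by $L$.
A vertex can take different places in different edges of $L$. The main step shows that such a
vertex can be split, and its parts moved, without changing this measure. After finitely many
moves $L$ is $k$-partite and its vertex classes are intervals, and in this situation a counting
argument applies.

The strategy of embedding a much larger ordered coloured structure, and choosing a copy
inside it afterwards, is also used by Lin and Zhou~\cite{LZ}, who build on~\cite{DLLWY}.
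In their selection theorem the events are determined by one random vertex. Here they depend on
overlapping families of independent coordinates, and Claim~\ref{clm:move} deals with this.

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Assume that $G$ is a counterexample. Then every frame carries a system in which
$\lambda(B(L))=0$ whenever $L$ is the set of $p$-edges of a copy of $G$. This property is
inherited by subframes.

A \emph{configuration} is a pair $(K,L)$, where $K$ is a frame and $L$ is a set of $p$-edges
of~$K$. For each $n$ let $G_n$ be a frame containing copies of all frames with at most $n$
vertices. Apply Theorem~\ref{thm:NR} to $G_n$ and all these frames $K$, classifying the copies
of $K$ by the numbers $\lfloor n\lambda(B(L))\rfloor$ for all sets $L$ of $p$-edges. We obtain
a system on $G_n$ with the above property such that, for each configuration with $|K|\le n$, the
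measure $\lambda(B(L))$ varies by at most $1/n$ over the copies of $K$. Pass to a subsequence
along which these measures converge for every configuration, and call the limits $\mu(K,L)$.
Deleting vertices of $K$ that are not covered by $L$ does not change $\mu(K,L)$.

For the set $L$ of all $p$-edges of $G$ we have $\mu(G,L)=0$. We reach a contradiction by showing
that $\mu$ is always positive. Fix a colour $c_0$.

Let $(K,L)$ be a configuration, $v\in K$, and $i\in[k]$. Let $L_1$ be the set of edges in $L$
whose $i$-th vertex is $v$, and put $X=\bigl(\bigcup L_1\bigr)\setminus\{v\}$. Form a frame $K'$
by inserting a new vertex $v'$ so that no member of $X$ lies between $v$ and $v'$. For
$J\subseteq K\setminus\{v\}$ the set $J\cup\{v'\}$ receives the colour of $J\cup\{v\}$, and sets
containing both $v$ and $v'$ receive $c_0$. Let $L'$ arise from $L$ by replacing $v$ with $v'$
in the edges of $L_1$. Then $(K',L')$ is a configuration, which we say is obtained by a
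\emph{move}.

\begin{claim}\label{clm:move}
$\mu(K',L')=\mu(K,L)$.
\end{claim}

\begin{proof}
Let $L_2$ consist of the edges in $L\setminus L_1$ that contain $v$, and let $L_3$ consist of
those that avoid $v$. We first check that
\begin{equation}\label{eq:disjoint}
 e_S\ne e'_{S'}\qquad\text{for all }e\in L_1,\ e'\in L_2,\text{ and }S,S'\in\cU.
\end{equation}
Let $v$ be the $i'$-th vertex of $e'$, so that $i'\ne i$. If $e_S=e'_{S'}$, then adding $v$
gives $e_{S\cup\{i\}}=e'_{S'\cup\{i'\}}$. As $e\ne e'$, this set has fewer than $k$ elements.
So $S\cup\{i\}$ lies in the cap $\cU$, and its colour occurs only once in $p$.
Thus $S\cup\{i\}=S'\cup\{i'\}$. Comparing the place of $v$ in the common face yields $i=i'$,
a contradiction.

Fix an integer $N$. Obtain $K^+$ from $K'$ by replacing $v$ and $v'$ with blocks of consecutive
\emph{clones} $v_1,\dots,v_N$ and $v'_1,\dots,v'_N$. A set with exactly one clone is coloured
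like the corresponding set with $v$, and sets with at least two clones receive $c_0$. Regard
$K^+$ as a subframe of $G_n$ and let $n\to\infty$ along our subsequence. For a clone $w$ write
$L_1[w]$ and $L_2[w]$ for the result of substituting $w$ for $v$. Let $f_w$, $g_a$, and $h$ be
the indicator functions of $B(L_1[w])$, $B(L_2[v_a])$, and $B(L_3)$. Put
$\Delta_a=f_{v_a}-f_{v'_a}$.

The set $(K\setminus\{v\})\cup\{v_a\}$ is a copy of $K$, and adding $v'_a$ gives a copy of $K'$.
Hence
\begin{equation}\label{eq:diff}
 \mu(K,L)-\mu(K',L')=\int h\cdot\frac1N\sum_{a=1}^N\Delta_ag_a\,d\lambda+o(1)\,.
\end{equation}
For distinct clones $w,w'$ the frames $X\cup\{w,w'\}$ are all isomorphic by maps fixing $X$.
So the integrals $\int f_wf_{w'}\,d\lambda$ have a common limit, and therefore
$\int\Delta_a\Delta_b\,d\lambda=o(1)$ for $a\ne b$. By~\eqref{eq:disjoint}, no coordinate is
used both by some $f_w$ and by some $g_a$. For $a\ne b$ it follows that
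\[
 \int\Delta_a\Delta_bg_ag_b\,d\lambda
 =\int\Delta_a\Delta_b\,d\lambda\cdot\int g_ag_b\,d\lambda=o(1)\,.
\]
Thus the average in~\eqref{eq:diff} has $L^2$-norm at most $N^{-1/2}+o(1)$. By the
Cauchy--Schwarz inequality $|\mu(K,L)-\mu(K',L')|\le N^{-1/2}$, and $N$ was arbitrary.
\end{proof}

Call $(K,L)$ \emph{sorted} if $K$ is the union of consecutive nonempty intervals
$V_1<\dots<V_k$ and every edge in $L$ meets each of them.

\begin{claim}\label{clm:sorted}
If $(K,L)$ is sorted, then $\mu(K,L)>0$.
\end{claim}

\begin{proof}
We may assume $K=[f]$ and $L\ne\emptyset$. Let $q$ be the number of colours and choose
\[
 1/N\ll\gamma\ll\beta\ll\alpha\ll d,\,1/q,\,1/f\,.
\]
Let $R$ be a frame on $[N]$ that satisfies Lemma~\ref{lem:random} with $\gamma$, both for $f$
and for $k$ in place of~$f$. The latter, with $\cD=\{\emptyset\}$, shows that $R$ has at least
$2\alpha N^k/d$ many $p$-edges. Regard $R$ as a subframe of $G_n$. For $x\in\Omega(G_n)$ let
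$E(x)$ be the set of $p$-edges $e$ of $R$ with $x\in B_e$. The average of $|E(x)|$ is at least
$2\alpha N^k$, so the points $x$ with $|E(x)|\ge\alpha N^k$ have measure at least $\alpha$.
Fix such a point.

Cut $[N]$ into $\lceil k^2/\alpha\rceil$ almost equal intervals. At least half of the members of
$E(x)$ meet no interval twice. So there are $k$ intervals across which $E(x)$ has a density
bounded below in terms of $\alpha$ and $k$. By the counting version of the theorem of Erd\H os
\cite{Er64} (see~\cite{ESi}), there are at least $\beta N^f$ complete $k$-partite
subhypergraphs of $E(x)$ with $|V_i|$ vertices in the $i$-th of these intervals. Therefore
\[
 Y=\bigl\{y\in[N]^{(f)}\colon y_e\in E(x)\text{ for all }e\in L\bigr\}
\]
has at least $\beta N^f$ members. This is a $\cD$-cylinder, where $\cD$ consists of all subsets
of members of $L$. By Lemma~\ref{lem:random} there is a $y\in Y$ such that $y_S$ has the same
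colour as $S$ for all $S\in[f]^{(<k)}\setminus\cD$. For $S\in[f]^{(<k)}\cap\cD$ this holds as
well, because $e$ and $y_e$ are $p$-edges for every $e\in L$. So $y$ is a copy of $K$, and $x$
lies in $B_e$ for all edges $e$ in the corresponding copy of $L$.

There are at most $N^f$ copies of $K$ in $R$. For one of them the copy of $L$ satisfies
$\lambda(B(L))\ge\alpha N^{-f}$. This bound does not depend on $n$, so $\mu(K,L)>0$.
\end{proof}

It remains to sort an arbitrary configuration $(K,L)$ with $L\neq\emptyset$ by moves. This is
done in $k$ rounds. Before round $i$ the frame starts with intervals $V_1<\dots<V_{i-1}$.
For $h<i$ the $h$-th vertex of every edge lies in $V_h$, and all other vertices of the edge lie
in the remaining part of the frame. In round $i$ we build $V_i$ directly after these
intervals. We go through the vertices $v$ of the remaining part that are the $i$-th vertex of
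some edge, and perform a move for $v$ and $i$ that appends $v'$ to $V_i$. This is allowed,
since every member of $X$ lies in $V_1\cup\dots\cup V_{i-1}$ or comes after $v$.
After round $k$ we delete the uncovered vertices and arrive at a sorted configuration.
Claims~\ref{clm:move} and~\ref{clm:sorted} now give $\mu(K,L)>0$. For $L=\emptyset$ we have
$\mu(K,L)=1$.
\end{proof}

\section{The smallest positive density}\label{sec:jump}

In this section we prove Theorem~\ref{thm:jump}. For the antichains in part~\ref{jump:a},
large balanced complete $k$-partite hypergraphs are $(k!/k^k,o(1),\ccA)$-dense. Hence
$\piA(F)\ge k!/k^k$ unless $F$ is $k$-partite. Since $\piA\le\pi$, the $k$-partite hypergraphs
have density zero. Mubayi~\cite{Mu} showed that the expansion of the clique $K_{k+1}$ has
Tur\'an density $k!/k^k$, so this value is attained. Each of the other two parts gets its own
subsection.

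\subsection{Symmetric antichains}
Let $\ccA=[k]^{(j)}$ with $1\le j\le k-2$, and put $r=\binom k{j+1}$. The construction below
follows the ideas of~\cite{GKL,LWZ,La25}. It uses the theorem of Fishburn and
Graham~\cite{FG}, which states that for all $t$ and $u$ there is an $M_0$ such that every
linear order of $[M_0]^t$ is lexicographic, up to permuting and reversing coordinates, on some
subgrid with $u$ values in each coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:jump}\,\ref{jump:b}]
Consider the palette with colour set $[k]^{(j+1)}$ that consists of all patterns with $p(S)=S$
for $|S|=j+1$. Its density $d_{\ccA}$ is $r^{-r}$. If $\piA(F)>0$, then by
Corollary~\ref{cor:sym} this palette does not colour $F$, and Corollary~\ref{cor:lower} gives
$\piA(F)\ge r^{-r}$. It remains to find an $F$ with $0<\piA(F)\le r^{-r}$.

Fix an ordered \emph{star} consisting of a $(j+1)$-set $I$ and $k$-sets $e^S$,
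$S\in[k]^{(j+1)}$, such that $(e^S)_S=I$ and any two of these sets intersect exactly in $I$.
For each of the $t=\binom r2$ pairs $\alpha=\{S,S'\}$ let $T_\alpha$ be the ordered hypergraph
with the edges $e^S$ and $e^{S'}$. Without their orders all $T_\alpha$ are isomorphic to one
hypergraph $T$ on $u=2k-j-1$ vertices. So we obtain $t$ linear orders $<_\alpha$ of $V(T)$.
In each of them, and in its reverse, the common face has different positions in the two edges.

\smallskip
\emph{Construction of $F$.}
Let $V=[M]^t$ with $M$ large, index the coordinates by the pairs $\alpha$, and put $n=|V|$.
A map $V(T)\to V$ is \emph{regular} if for each $\alpha$ its $\alpha$-th coordinate is strictly
increasing with respect to $<_\alpha$. The regular maps correspond bijectively to the subgrids
with $u$ values in each coordinate, so there are $\Theta(n^u)$ of them. A regular map is
\emph{bad} for a linear order of $V$ if it pulls this order back to some $<_\alpha$ or to its
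reverse. This happens whenever the order is lexicographic on the corresponding subgrid.
By the Fishburn--Graham theorem and averaging, for every order at least a proportion
$c=\binom{M_0}u^{-t}$ of the regular maps is bad.

Choose $\lceil n^{5/4}\rceil$ regular maps independently and uniformly at random. By Chernoff's
inequality and a union bound over the $n!$ orders, with high probability at least $cn^{5/4}/2$
of them are bad for each order. The expected number of pairs of chosen maps whose images share
two points is $O(n^{1/2})$. Deleting all maps in such pairs, we find a family of regular maps
whose images pairwise share at most one point and which contains a bad map for every order.
Let $F$ be the union of the corresponding copies of $T$. Then $\piA(F)>0$ by
Corollary~\ref{cor:sym}. If $V$ is ordered by the $\alpha$-th coordinate, with ties broken
arbitrarily, then all these copies become ordered copies of $T_\alpha$.

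\smallskip
\emph{The upper bound.}
Let $d>r^{-r}$ and let $W$ be $d$-dense. By Corollary~\ref{cor:limit} it suffices to show that
$F$ occurs in $W$. Choose $\gamma>0$ with $rd^{1/r}-r\gamma>1$, and let $m$ be large.
Let $z$ fix the coordinates of $\Omega([m])$ indexed by sets of size at most $j$. For almost
every $z$, each $e\in[m]^{(k)}$ satisfies $x[e]\in W$ with conditional probability at least $d$.
For $|S|=j+1$ let $D_{e,S}\subseteq[0,1]$ be the set of those values of $x_{e_S}$ for which this
event still has positive conditional probability. Then $\prod_S\lambda(D_{e,S})\ge d$, so the
AM--GM inequality gives $\sum_S\lambda(D_{e,S})\ge rd^{1/r}$.

Call a $u$-subset of $[m]$ \emph{$\alpha$-good} if the edges $e,e'$ of the ordered copy of
$T_\alpha$ on it, with $e_S=e'_{S'}=e\cap e'$, satisfy $\lambda(D_{e,S}\cap D_{e',S'})>0$.
By Ramsey's theorem there is a large $Z\subseteq[m]$ with two properties. For each $S$ the
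numbers $\lambda(D_{e,S})$ with $e\subseteq Z$ differ by at most $\gamma$. For each $\alpha$
either all $u$-subsets of $Z$ are $\alpha$-good or none is. Place the star in $Z$. Then
$\sum_S\lambda(D_{e^S,S})\ge rd^{1/r}-r\gamma>1$, so two of these sets overlap in positive measure.
Hence for some $\alpha$ all $u$-subsets of $Z$ are $\alpha$-good.

Now place $F$ in $Z$, ordered by the $\alpha$-th coordinate. Given $z$, each copy of $T$ has
both its edges in $W$ with positive probability, since these edges share only one face of size
greater than $j$. Distinct copies share at most one vertex and $j\ge1$, so these events are
conditionally independent. As there are only finitely many placements of $F$ in $[m]$, one of
them serves for a set of $z$ of positive measure. Thus $F$ occurs in $W$.
\end{proof}

\subsection{The remaining antichains}
Let $\ccA$ be as in part~\ref{jump:c}. Let $j$ be maximal such that every $j$-subset of $[k]$
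is contained in a member of $\ccA$. Since $\ccA\ne[k]^{(j)}$, some member of $\ccA$ has more
than $j$ elements. Consequently the caps have the following properties.
\begin{enumerate}[label=\rmlabel]
\item\label{cap:1} Each cap contains some, but not all, positions of size $j+1$, and no smaller
position.
\item\label{cap:2} Every position of size $j+1$ is omitted by some cap. If $j=0$, then
$|\bigcup\ccA|\ge2$, so any two positions of size $1$ are omitted by a common cap.
\end{enumerate}

\begin{dfn}
Let $C_I$, $I\in[m]^{(<k)}$, be pairwise disjoint finite nonempty sets of colours with
$|C_I|=1$ for $|I|\le j$. For $e\in[m]^{(k)}$ let $\cP^e$ be a set of patterns $p$ with
$p(S)\in C_{e_S}$ for all $S\in\cQ$. The union of the sets $\cP^e$ is an
\emph{$m$-closed palette} if the following holds for every $e$.
\begin{enumerate}
\item[$\bullet$] If $j\ge1$: for $I\in e^{(j+1)}$, each colour in $C_I$ is used by a pattern in $\cP^e$.
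\item[$\bullet$] If $j=0$: for distinct $i,i'\in e$, any two colours $a\in C_{\{i\}}$ and
$b\in C_{\{i'\}}$ are used by a common pattern in $\cP^e$.
\end{enumerate}
\end{dfn}

Theorem~\ref{thm:jump}\,\ref{jump:c} is an immediate consequence of the next two lemmas.
The first takes a product of all bounded samples, an idea used in~\cite{DLLWY,LMZ}.
The second separates palettes by means of Ramsey theory, in the spirit of~\cite{KPSS25,KKLT}.

\begin{lemma}\label{lem:small}
For all $m\ge k$ and $\eps\in(0,1)$ there is an $m$-closed palette $\cP$ such that every
$\cP$-colourable hypergraph $F$ satisfies $\piA(F)\le\eps$.
\end{lemma}

\begin{proof}
Choose $s$ with $\binom mk2^ks^2(1-\eps)^s<1$. Call an $m$-closed palette \emph{small} if its
colour sets are $C_I=\{I\}\times[s]$ for $|I|>j$ and $C_I=\{I\}$ for $|I|\le j$. Let $\cP$ be
the product of all small palettes. That is, its colour set at $I$ is the product of their
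colour sets at $I$, and a pattern belongs to $\cP^e$ if each of its components belongs to the
corresponding factor. Then $\cP$ is $m$-closed, and every $\cP$-colourable hypergraph $F$ is
colourable by every small palette.

By Corollary~\ref{cor:limit} it suffices to show that such an $F$ occurs in every $\eps$-dense
set $W$. Choose $\xi_a\in[0,1]$ independently and uniformly for all colours $a$ in the above
sets $C_I$. Let $\cR^e$ consist of the patterns $p$ with $p(S)\in C_{e_S}$ for which
$(\xi_{p(S)})_{S\in\cQ}$ is a Lebesgue density point of $W$. The colours within one such pattern
are distinct. So almost surely $\cR^e$ contains $p$ whenever this point lies in $W$.

Being closed amounts to at most $\binom mk2^ks^2$ demands, each of which prescribes $e$ and one
or two colours. Fix a demand. For $c\in[s]$ let $p_c$ be the pattern with the prescribed
colours, with the only available colours at the positions of size at most $j$, and with
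$(e_S,c)$ at every other position $S$. Condition on the values $\xi_a$ of the colours of the
first two kinds. By~\ref{cap:1} and~\ref{cap:2} some cap omits all their positions.
Hence, almost surely, the events $p_c\in\cR^e$ are independent and have probability at least
$\eps$ each. The demand therefore fails with probability at most $(1-\eps)^s$, and for some
outcome $\cR=\bigcup_e\cR^e$ is a small palette.

Let $\phi$ be an $\cR$-colouring of $F$. For every face $J$ choose $x_J$ uniformly from the
$\gamma$-neighbourhood of $\xi_{\phi(J)}$ in $[0,1]$. For each edge $e$ the probability of
$x[e]\notin W$ tends to zero as $\gamma\to0$. So $F$ occurs in $W$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $m$ is sufficiently large in terms of $k$, then for every $m$-closed palette $\cP$ there is a
$\cP$-colourable hypergraph $F$ with $\piA(F)>0$.
\end{lemma}

\begin{proof}
We consider frames over the colours of $\cP$. Let $G$ contain copies of all frames with at most
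$k+1$ vertices, and let $N$ be the number of isomorphism types of nonempty frames with fewer
than $k$ vertices. Let $G^*$ be given by Theorem~\ref{thm:NR} for $G$, these $N$ frames, and
twice as many classes as the palette $\cP_N$ of Lemma~\ref{lem:local} has colours. Let $F$
consist of all $p$-edges of $G^*$ with $p\in\cP$. An edge with $p\in\cP^e$ is said to lie
\emph{over} $e$. Clearly $F$ is $\cP$-colourable. Assume that $\piA(F)=0$.

By Corollary~\ref{cor:lower} there are an order $\prec$ and a colouring $\psi$ showing that $F$
is $\cP_N$-colourable. Extend $\psi$ arbitrarily to all sets of size less than $k$. We pass to
a copy of $G$ in which $\psi(J)$ depends only on the isomorphism type of the subframe $J$, and
in which the type of a pair determines whether $\prec$ agrees on it with the order $<$ of the
frame. From now on only edges in this copy are considered. Every pattern of $\cP$ is realised
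by such an edge. At most $N$ colours of $\psi$ are in use. So by Lemma~\ref{lem:local} we may
recolour and assume that the patterns of the edges with respect to $\prec$ and $\psi$ form a
degenerate palette $p_1,\dots,p_t$ with caps $\cU_1,\dots,\cU_t$.

Let $|I|=j+1$ and $a\in C_I$. All faces of edges with frame colour $a$ are isomorphic, because
$|C_{I'}|=1$ for $\emptyset\ne I'\subsetneq I$. So they have a common colour $h(a)$ under $\psi$.

We give every colour of $p_1,\dots,p_t$ a \emph{height}. A colour that is never new has height
zero. The height of the new colours of $p_s$ exceeds by one the largest height of a colour
$p_s(T)$ with $T\in[k]^{(j+1)}\setminus\cU_s$. This recursion is legitimate, since such a colour
$p_s(T)$ can be new only for an earlier pattern. By~\ref{cap:1} we have the following.
\begin{enumerate}
\item[$(\ast)$] Among the faces of size $j+1$ of any edge, those of maximum height have colours
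that are new for the pattern of this edge. Moreover, some face of size $j+1$ has height
exactly one less than this maximum.
\end{enumerate}
For $I\in[m]^{(j+1)}$ let $M(I)$ be the maximum height of $h(a)$ over $a\in C_I$, and let
$a_I\in C_I$ attain it. If $I$ maximises $M$ on $e^{(j+1)}$, then by~$(\ast)$ the colour $h(a_I)$
is new for the pattern of every edge over $e$ that uses $a_I$.

\smallskip
\emph{First case: $j=0$.}
Let $Z\subseteq[m]$ with $|Z|\ge k$, let $\{i\}$ maximise $M$ on $Z^{(1)}$, and put $a=a_{\{i\}}$.
Every $b\in C_{\{i'\}}$ with $i'\in Z\setminus\{i\}$ is used together with $a$ by an edge over
a subset of $Z$. Hence $h(b)$ is one of the vertex colours of the unique pattern for which
$h(a)$ is new, and $h(b)\ne h(a)$. Thus deleting $i$ from $Z$ reduces the size of
$\bigcup_{i'\in Z}h(C_{\{i'\}})$ strictly, and it reduces this size to at most $k-1$.
Starting from $Z=[m]$ with $m\ge2k$, this union is empty after at most $k$ deletions, although
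$Z$ is not. This is a contradiction.

\smallskip
\emph{Second case: $j\ge1$.}
Let $c_i$ be the only colour in $C_{\{i\}}$. For $i<i'$ consider the pairs $u<v$ of vertices
with the frame colours $c_i$ and $c_{i'}$. Whether $u\prec v$ holds depends only on the frame
colour of the pair. Suppose that one colour $a$ forces $u\prec v$ and another colour $b$ forces
$v\prec u$. There are vertices $u<u'<v<v'$ with the colours $c_i,c_i,c_{i'},c_{i'}$ such that
$uv$ and $u'v'$ have colour $a$, while $u'v$ and $uv'$ have colour $b$. Then
$u\prec v\prec u'\prec v'\prec u$, which is impossible. So $\prec$ induces a tournament on $[m]$,
and the subframes on three vertices show that it is transitive. From now on $[m]$ carries this
linear order. Then the $\prec$-order of the vertices of an edge over $e$ matches the order of $e$.

By the canonical Ramsey theorem of Erd\H os and Rado~\cite{ER}, followed by Ramsey's theorem,
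there are $Z\subseteq[m]$ with $|Z|=k^2+k$ and $R\subseteq[j+1]$ with two properties.
First, for $I,I'\in Z^{(j+1)}$ we have
\begin{equation}\label{eq:canon}
 M(I)=M(I')\quad\Longleftrightarrow\quad I_R=I'_R\,.
\end{equation}
Second, the set of $S\in[k]^{(j+1)}$ maximising $M(e_S)$, and the set of those for which
$M(e_S)$ is one less than the maximum, do not depend on $e\in Z^{(k)}$.

Suppose that there are two maximisers $S\ne S'$. Choose $e,e'\in Z^{(k)}$ with $e_S=e'_{S'}=I$.
Since $\cP$ is closed, $a_I$ is used by an edge over $e$ and by an edge over $e'$. So $h(a_I)$ is
new both at $S$ and at $S'$, which is impossible. Hence the maximiser $S$ is unique.
Applying~$(\ast)$ to an edge over $e$ that uses $a_{e_S}$, we find $T\ne S$ with
$M(e_T)\ge M(e_S)-1$. It follows that
\begin{equation}\label{eq:shift}
 M(e_S)=M(e_T)+1\qquad\text{for all }e\in Z^{(k)}.
\end{equation}
By~\eqref{eq:canon} the equally large sets $S_R$ and $T_R$ differ, so there is an
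$i\in S_R\setminus T_R$. Take $e,e'\in Z^{(k)}$ that differ only in their $i$-th element.
Then~\eqref{eq:canon} gives $M(e_T)=M(e'_T)$ and $M(e_S)\ne M(e'_S)$, contrary
to~\eqref{eq:shift}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Effective aspects}
An order and a colouring as in Theorem~\ref{thm:zero}\,\ref{zero:b} form a certificate of
polynomial size. So for fixed $k$ and $\ccA$ the problem of deciding whether $\piA(F)=0$ is in
NP. For minimum degree conditions it is NP-complete by~\cite{LZ}.

The algebras in the proof of Lemma~\ref{lem:local} satisfy $\log|C_0|\le2^{kN}\log(N+1)$ and
$\log|C_{i+1}|\le2^k\log|C_i|+O_k(1)$. As $F$ has at most $2^k|E(F)|$ faces, there is a constant
$c=c(k)$ such that
\[
 \piA(F)>0\quad\Longrightarrow\quad\piA(F)\ge2^{-2^{c|E(F)|}}
\]
for every antichain. We do not know the correct order of decay in the situation of
Theorem~\ref{thm:jump}\,\ref{jump:c}. Since $\cP_N$ depends on $F$ only through $N$, the same
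argument shows that a finite family of forbidden hypergraphs has density zero only if one of its
members has.

\subsection{Frequent hypergraphs}
In~\cite{RRS} the authors also consider host hypergraphs whose density on a test set may
depend on the size of that set, and they ask for the resulting classes of $\ccA$-frequent
hypergraphs. Our proof does not answer this question. The frame $G^*$ in
Lemma~\ref{lem:select} depends on a lower bound $d$ valid for all the sets $B_e$, and in that
setting no such bound is available.

\end{document}
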